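# A short proof of the compatibility of cyclotomic levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shan, Yan and Zhao proved that Lusztig's map from Weyl group classes to nilpotent orbits preserves cyclotomic levels. We give a short proof in all types. It removes their type-by-type and computer verification, their lattice estimate, and their use of root valuation strata. We then derive the other two theorems of their paper without computing any orbit or Kac diagram.

## 1. Results and previous work

Let $\mathfrak g$ be a complex simple Lie algebra, with simply connected group $G$, Cartan subalgebra $\mathfrak h$ and Weyl group $W$. The two *cyclotomic levels* of [SYZ] are defined as follows.

* For $w\in W$, $\mathrm{cl}_W(w)$ is the largest order of an eigenvalue of $w$ on $\mathfrak h$.
* For nilpotent $e\in\mathfrak g$, choose a minimal Levi subalgebra $\mathfrak l\ni e$ and an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\mathfrak l$. Since $e$ is distinguished in $\mathfrak l$, the largest eigenvalue of $\operatorname{ad}h$ on $\mathfrak l$ is an even integer $2a$. Put $\mathrm{cl}_n(e)=a+1$.

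Let $\mathrm{RT}_{\min}$ be Yun's minimal reduction type map from conjugacy classes in $W$ to nilpotent orbits. It equals Lusztig's map $\Phi$ [Y, Theorem 1.14].

**Theorem 1** ([SYZ, Theorem 3.3.5]). *For every $w\in W$,*
$$\mathrm{cl}_n(\mathrm{RT}_{\min}(w))=\mathrm{cl}_W(w),$$
*and this number is at most the Coxeter number.*

The equality for semisimple $\mathfrak g$ follows, since both sides are maxima over the simple factors.

**Previous proofs.** Kazhdan and Lusztig treated distinguished orbits [KL, §9]. The only proof of the general case known to me is that of [SYZ], which is also the one described in the authors' survey of August 2026 [SYZ2]. It has four parts:

1. a comparison of the largest $h$-weights on $\mathfrak l$ and $\mathfrak g$, checked with partitions in the classical types and with the `atlas` software in the exceptional types;
2. an estimate for powers of $\operatorname{ad}\gamma$ on a lattice, where $\gamma$ lifts $e$ to the loop algebra;
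3. a comparison of traces on exterior powers, using root valuation strata and the theorem that generic lifts are shallow;
4. a reduction to elliptic classes, using theorems of Yun and Lusztig.

**What is new.** Section 3 replaces part 1 by a uniform argument, which compares a parabolic subalgebra with its opposite. Section 4 replaces parts 2 and 3 by one conjugation and one trace.

Part 4 is kept, as is the rounding step that turns a valuation bound into a bound on an integer. The cyclic element used in §4 goes back to Kostant and Springer [S, §9], and is also used in [KL] and [SYZ].

Section 5 deduces the two remaining theorems of [SYZ]. It is not needed for Theorem 1.

**Theorem 2.** *For each $m\ge1$, the set $\{e:\mathrm{cl}_n(e)\le m\}$ is the closure of a single nilpotent orbit $\mathbb O(m)$.*

Let $W_{\rm aff}=W\ltimes Q^\vee$, where $Q^\vee$ is the coroot lattice. Take the point of the closed fundamental alcove in the $W_{\rm aff}$-orbit of $\rho^\vee/m$. Let $W_m$ be its stabilizer and $w_m$ the longest element of $W_m$.

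**Theorem 3.** *Lusztig's bijection sends the two-sided cell of $w_m$ to the orbit $\check{\mathbb O}(m)$ of the Langlands dual algebra $\check{\mathfrak g}$.*

Theorem 2 is obtained in [SYZ, §2.1] from the type-by-type calculations of [V]. In simply-laced type, $W_m$ is the stabilizer of the dominant translate of $m\Lambda_0+\rho$, so Theorem 3 is [SYZ, Theorem 4.2.1]. It is proved there type by type. Our argument does not need the simply-laced hypothesis.

The theorems of Yun and Lusztig quoted below were themselves proved with case analysis. They are also inputs to [SYZ], and they say nothing about cyclotomic levels. We add no case analysis to them.

## 2. Notation and quoted results

Put $\mathcal O=\mathbb C[[t]]$ and $F=\mathbb C((t))$, and let $\bar F$ be the field of Puiseux series. For $\gamma\in\mathfrak g(\bar F)$, let $\nu(\gamma)$ be the least valuation of an eigenvalue of $\operatorname{ad}\gamma$. Topological nilpotence means $\nu(\gamma)>0$.

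In a space of power series, "open" and "generic" refer to Zariski conditions on finitely many coefficients. Two nonempty open sets always meet.

**Types.** For $w\in W$ put
$$\mathfrak h_w=\Big\{\sum_{q\in\mathbb Q}x_qt^q\in\mathfrak h(\bar F):\ wx_q=e^{2\pi iq}x_q\Big\}.$$
Write $\mathfrak h_w^{>0}$ and $\mathfrak h_w^{\ge q}$ for the subspaces with the indicated exponents. A regular semisimple $\gamma\in\mathfrak g(F)$ has *type* $w$ if it is $G(\bar F)$-conjugate to an element of $\mathfrak h_w$. This conjugation identifies its centralizer with $\mathfrak h_w$.

Such a $\gamma$ is *shallow* if it is topologically nilpotent and minimizes $\sum_\alpha\operatorname{val}\alpha(\gamma)$ among topologically nilpotent elements of type $w$. The sum is over all roots.

On $\mathfrak h_w$, the function $\nu$ is the least exponent that occurs, because the roots span $\mathfrak h^*$. The characteristic polynomial of $w$ is rational. So a fraction with reduced denominator $n$ is an allowed exponent exactly when $w$ has an eigenvalue of order $n$. The least positive allowed exponent is therefore $1/\mathrm{cl}_W(w)$, and
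$$\nu(\gamma)\ge\frac1{\mathrm{cl}_W(w)}\quad\text{for }\gamma\in\mathfrak h_w^{>0},\quad\text{with equality if $\gamma$ is shallow.}\tag{1}$$
For the equality, each $\operatorname{val}\alpha$ attains its minimum on a nonempty open subset of $\mathfrak h_w^{>0}$. A shallow element therefore minimizes all of them, and hence minimizes $\nu$. (Compare [Y, Lemma 2.2].)

**The two maps.** Let $\mathrm{RT}(\gamma)$ be the set of nilpotent orbits $\mathbb O$ such that $\gamma$ is $G(F)$-conjugate into $\mathbb O+t\mathfrak g(\mathcal O)$. It is ordered by closure. The Kazhdan–Lusztig map $\mathrm{KL}$ sends the orbit of $e$ to the type of a generic element of $e+t\mathfrak g(\mathcal O)$. The same definitions apply to Levi subgroups. We quote two facts.

**(Y1)** [Y, Theorem 1.11]. There is a unique orbit that is minimal in $\mathrm{RT}(\gamma)$ for every shallow $\gamma$ of type $w$. This defines $\mathrm{RT}_{\min}(w)$. For generic shallow $\gamma$ it is the least element of $\mathrm{RT}(\gamma)$. Moreover, $\mathrm{RT}_{\min}\circ\mathrm{KL}=\mathrm{id}$.

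**(Y2)** Let $M$ be the Levi subgroup centralizing $\mathfrak h^w$, and let $e\in\mathrm{RT}^M_{\min}(w)$. Then $\mathrm{RT}_{\min}(w)=G\cdot e$, and $\mathrm{KL}_M(e)$ is the class of $w$ in $W_M$.

The first assertion of (Y2) is [Y, Corollary 3.4(2)]. For the second, [Y, Theorem 1.14] and [L, Theorem 0.2] say that $\mathrm{KL}_M(e)$ is the unique class with smallest fixed space in its fibre of $\mathrm{RT}^M_{\min}$. That class is $w$, because $w$ is elliptic in $W_M$.

## 3. The largest weight on a Levi subalgebra

For a semisimple element $y$ of a Lie algebra $\mathfrak k$, write $\mathfrak k_{y\ge j}$ for the sum of the eigenspaces of $\operatorname{ad}y$ with eigenvalue at least $j$. We use the same notation for other inequalities.

**Lemma 4.** *Let $\mathfrak k$ be simple, with Killing form $(\ ,\ )$. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple whose weights on $\mathfrak k$ are at most $D\in\mathbb Z$. Let $\lambda\in\mathfrak k$ be semisimple with integer eigenvalues. If $[\lambda,h]=0$ and $e\in\mathfrak k_{\lambda\ge0}$, then*
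$$2(h,\lambda)\le(D+2)(\lambda,\lambda).$$

*Proof.* Put $y=h-(D+2)\lambda$. The claim is equivalent to $(h,h)\le(y,y)$.

Let $e_0$ be the component of $e$ of $\lambda$-weight zero, so that $e\in e_0+\mathfrak k_{\lambda>0}$. The orbit induced from $e_0$ depends only on the Levi subalgebra $\mathfrak k_{\lambda=0}$, and not on the parabolic [CM, Theorems 7.1.1 and 7.1.3]. Hence $e$ lies in the closure of the orbit of some
$$x\in e_0+\mathfrak k_{\lambda<0}.$$
The element $e_0$ has $y$-weight $2$. The $y$-weights on $\mathfrak k_{\lambda<0}$ are at least $-D+(D+2)=2$. Thus $x\in\mathfrak k_{y\ge2}$.

What remains is the well-known optimality of $h$ in Kempf's sense, which we check by counting ranks. For $j\ge1$ put
$$N_j(y)=\dim\mathfrak k_{y\ge j}+\dim\mathfrak k_{y>j}.$$
The map $(\operatorname{ad}x)^j$ sends $\mathfrak k_{y\ge-j}$, which has codimension $\dim\mathfrak k_{y>j}$, into $\mathfrak k_{y\ge j}$. So its rank is at most $N_j(y)$. On each irreducible $\mathfrak{sl}_2$-module, the rank of $e^j$ is the number of weights $\ge j$ plus the number of weights $>j$. Therefore
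$$N_j(h)=\operatorname{rank}(\operatorname{ad}e)^j\le\operatorname{rank}(\operatorname{ad}x)^j\le N_j(y).$$
Since $p^2=\sum_{j=1}^{p}j+\sum_{j=1}^{p-1}j$, we have $(y,y)=2\sum_jjN_j(y)$, and likewise for $h$. Hence $(h,h)\le(y,y)$. ∎

**Proposition 5.** *Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in a Levi subalgebra $\mathfrak l\subset\mathfrak g$. Let $D$ and $d$ be the largest $h$-weights on $\mathfrak l$ and $\mathfrak g$. Then $D\le d\le D+1$.*

*Proof.* Clearly $D\le d$. Choose a Cartan subalgebra of $\mathfrak l$ containing $h$, and positive roots of $\mathfrak g$ for which $h$ is dominant. Let $\theta$ be the highest root, so that $d=\theta(h)$. The element $e$ is a sum of positive root vectors and $\theta^\vee$ is dominant, so $e\in\mathfrak g_{\theta^\vee\ge0}$.

If $\theta$ is a root of $\mathfrak l$, then $d=D$. Otherwise $\theta$ does not vanish on the centre $\mathfrak z$ of $\mathfrak l$. Decompose $\mathfrak l=\mathfrak z\oplus\bigoplus_i\mathfrak l_i$ with $\mathfrak l_i$ simple, and correspondingly write
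$$\theta^\vee=\lambda_{\mathfrak z}+\sum_i\lambda_i,\qquad h=\sum_ih_i,\qquad\lambda_{\mathfrak z}\ne0.$$
The decomposition is orthogonal for the Killing form of $\mathfrak g$. This form is positive definite on the real span of the coroots, and restricts to a positive multiple of the Killing form on each $\mathfrak l_i$. Lemma 4, applied in each $\mathfrak l_i$, gives
$$d\,(\theta^\vee,\theta^\vee)=2(h,\theta^\vee)=\sum_i2(h_i,\lambda_i)\le(D+2)\sum_i(\lambda_i,\lambda_i)<(D+2)(\theta^\vee,\theta^\vee).$$
So $d<D+2$. ∎

## 4. Proof of Theorem 1

Take $M$ and $e$ as in (Y2). Choose a minimal Levi subalgebra $\mathfrak l\subset\mathfrak m$ containing $e$; it is also minimal in $\mathfrak g$. Choose a triple $(e,h,f)$ in $\mathfrak l$. Let $2a$ and $d$ be the largest $h$-weights on $\mathfrak l$ and $\mathfrak g$. We must show that $\mathrm{cl}_W(w)=a+1$.

For $s\in\bar F^\times$, the automorphism $\operatorname{Ad}(s^h)$ multiplies vectors of $h$-weight $j$ by $s^j$.

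**Upper bound.** By (Y1), some $\gamma\in e+t\mathfrak g(\mathcal O)$ is shallow of type $w$. Put $s=t^{1/(d+2)}$. All $h$-weights are at least $-d$, so $\operatorname{Ad}(s^h)\gamma\in s^2\mathfrak g[[s]]$. By (1) and Proposition 5,
$$\frac1{\mathrm{cl}_W(w)}=\nu(\gamma)\ge\frac2{d+2}\ge\frac2{2a+3}>\frac1{a+2}.$$
Hence $\mathrm{cl}_W(w)\le a+1$.

**Lower bound.** Choose a nonzero $u\in\mathfrak l$ of $h$-weight $-2a$. We claim that $v=e+u$ is not nilpotent.

Otherwise the Jacobson–Morozov theorem gives $y\in\mathfrak l$ with $[y,v]=v$. Grade $\mathfrak l$ by $h$-weights modulo $2a+2$. Then $v$ is homogeneous, so we may replace $y$ by its component of degree zero. All weights lie in $[-2a,2a]$, so now $[h,y]=0$. Separating weights gives $[y,e]=e$ and $[y,u]=u$.

Thus $y-h/2$ centralizes $e$ and $h$, and hence the whole triple. Since $e$ is distinguished, $y-h/2$ is central in $\mathfrak l$. This gives $[y,u]=-au$, a contradiction.

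So $\operatorname{tr}(\operatorname{ad}_{\mathfrak g}v)^k\ne0$ for some $k\ge1$. With $s=t^{1/(2a+2)}$ we have $\operatorname{Ad}(s^h)(e+tu)=s^2v$, and therefore
$$\operatorname{tr}\big(\operatorname{ad}(e+tu)\big)^k=t^{k/(a+1)}\operatorname{tr}(\operatorname{ad}v)^k.$$
The coefficient of $t^{k/(a+1)}$ in $\operatorname{tr}(\operatorname{ad}\gamma)^k$ is thus a nonzero polynomial function of $\gamma\in e+t\mathfrak m(\mathcal O)$. Hence a generic such $\gamma$ has $\nu(\gamma)\le1/(a+1)$.

By (Y2), a generic such $\gamma$ is also conjugate into $\mathfrak h_w^{>0}$. So (1) gives
$$\frac1{\mathrm{cl}_W(w)}\le\nu(\gamma)\le\frac1{a+1}.$$
Hence $\mathrm{cl}_W(w)\ge a+1$.

Finally, the labels of a weighted Dynkin diagram are at most $2$, so $2a\le d\le2\operatorname{ht}\theta$. Thus $a+1$ is at most the Coxeter number $\operatorname{ht}\theta+1$. ∎

## 5. Proofs of Theorems 2 and 3

Fix $m\ge1$. We find the type of a generic element with $\nu\ge1/m$, and apply Theorem 1 to it.

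Let $\chi=(p_1,\dots,p_r)$ be basic invariant polynomials, of degrees $d_1,\dots,d_r$. Put
$$\Lambda=\bigoplus_it^{\lceil d_i/m\rceil}\mathcal O.$$
An element has integral eigenvalues exactly when its invariants are integral. Applying this to $t^{-1/m}\gamma$, for $\gamma\in\mathfrak g(F)$, shows that $\nu(\gamma)\ge1/m$ if and only if $\chi(\gamma)\in\Lambda$.

Put $z=t^{1/m}$. The parahoric subalgebra at $\rho^\vee/m$ and its pro-nilpotent radical are
$$\mathfrak p=\{\gamma\in\mathfrak g(F):\operatorname{Ad}(z^{\rho^\vee})\gamma\in\mathfrak g[[z]]\},\qquad
\mathfrak p^+=\{\gamma\in\mathfrak g(F):\operatorname{Ad}(z^{\rho^\vee})\gamma\in z\,\mathfrak g[[z]]\}.$$
Thus $\nu\ge0$ on $\mathfrak p$, and $\chi(\mathfrak p^+)\subset\Lambda$. Pairing affine root spaces shows that $\mathfrak p=\{x:(x,\mathfrak p^+)\subset t\mathcal O\}$.

Kostant's section $\kappa$ of $\chi$ [K] satisfies
$$\kappa(z^{d_1}c_1,\dots,z^{d_r}c_r)=z\operatorname{Ad}(z^{-\rho^\vee})\kappa(c_1,\dots,c_r).$$
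Hence $\kappa(\Lambda)\subset\mathfrak p^+$. A regular semisimple $\gamma\in\mathfrak g(F)$ is $G(F)$-conjugate to $\kappa(\chi(\gamma))$, because $H^1(F,T)=0$ for every $F$-torus $T$.

Every point of $\Lambda$ lifts to $\mathfrak h(\bar F)$, and the automorphism $t^q\mapsto e^{2\pi iq}t^q$ moves the lift by an element of $W$. So $\Lambda=\bigcup_w\chi(\mathfrak h_w^{\ge1/m})$. Since $W$ is finite, we can choose $w_*$ such that
$$\chi:\mathfrak h_{w_*}^{\ge1/m}\longrightarrow\Lambda/t\Lambda\quad\text{is dominant.}\tag{2}$$

**Lemma 6.** *We have $\mathrm{cl}_W(w_*)\le m$. The shallow elements of type $w_*$ are exactly the preimage under $\chi$ of a nonempty open subset $\Lambda^\circ\subset\Lambda$.*

*Proof.* By generic smoothness, the differential of (2) is onto at some regular $\gamma$. The map $d\chi_\gamma$ is $\mathcal O$-linear, so Nakayama's lemma gives
$$d\chi_\gamma\big(\mathfrak h_{w_*}^{\ge1/m}\big)=\Lambda.\tag{3}$$
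Identify $\gamma$ with $\kappa(\chi(\gamma))\in\mathfrak p^+$, and $\mathfrak h_{w_*}$ with its centralizer in $\mathfrak g(F)$. The map $d\chi_\gamma$ is injective on $\mathfrak h_{w_*}$ and kills its orthogonal complement $[\gamma,\mathfrak g(F)]$. It also sends $\mathfrak p^+$ into $\Lambda$. By (3), the orthogonal projection of $\mathfrak p^+$ to $\mathfrak h_{w_*}$ lies in $\mathfrak h_{w_*}^{\ge1/m}$.

Suppose that $n=\mathrm{cl}_W(w_*)>m$. Then $\mathfrak h_{w_*}$ contains an element $x=x_0t^{-1/n}$ with $0\ne x_0\in\mathfrak h$. Its pairings with $\mathfrak p^+$ have valuation at least $1/m-1/n>0$. So $x\in\mathfrak p$, contradicting $\nu(x)<0$. Therefore $\mathrm{cl}_W(w_*)\le m$, and $\mathfrak h_{w_*}^{\ge1/m}=\mathfrak h_{w_*}^{>0}$.

Let $\Lambda^\circ\subset\Lambda$ be the image of the shallow elements of type $w_*$. They form its full preimage, since type and shallowness depend only on $\chi$. They are open in $\mathfrak h_{w_*}^{>0}$, so by (3) the set $\Lambda^\circ$ has dense image in every $\Lambda/t^N\Lambda$. By [Y, Lemma 4.2(1)], $\Lambda^\circ$ is locally closed and defined by finitely many coefficients. Hence it is open in $\Lambda$. ∎

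*Proof of Theorem 2.* Put $\mathbb O(m)=\mathrm{RT}_{\min}(w_*)$. It has level at most $m$, by Theorem 1 and Lemma 6. Proposition 5 gives $d\in\{2a,2a+1\}$, so
$$\mathrm{cl}_n(e)\le m\iff d<2m\iff(\operatorname{ad}e)^{2m}=0.$$
This condition is closed, so it holds on all of $\overline{\mathbb O(m)}$.

For the converse, we first show that every $\kappa(c)$ with $c\in\Lambda$ is conjugate into $\overline{\mathbb O(m)}+t\mathfrak g(\mathcal O)$. Exhaust the affine Grassmannian by projective varieties $X_1\subset X_2\subset\cdots$, and put
$$K_j=\big\{c\in\Lambda:\ \operatorname{Ad}(g^{-1})\kappa(c)\in\overline{\mathbb O(m)}+t\mathfrak g(\mathcal O)\text{ for some }gG(\mathcal O)\in X_j\big\}.$$
This condition involves finitely many coefficients of $c$, and it is closed because $X_j$ is projective. By (Y1), the sets $K_j$ cover $\Lambda^\circ$. Apply Baire's theorem to $\Lambda\cong\mathbb C^{\mathbb N}$ with the product of the usual topologies. Proper Zariski closed subsets are nowhere dense, so some $K_j$ equals $\Lambda$.

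Now let $\mathbb O$ have level at most $m$, and put $w=\mathrm{KL}(\mathbb O)$. By (Y1) and Theorem 1, $\mathrm{cl}_W(w)\le m$. By (Y1) again, there is a shallow $\gamma$ of type $w$ for which $\mathbb O$ is the least element of $\mathrm{RT}(\gamma)$. By (1), $\chi(\gamma)\in\Lambda$. The previous paragraph shows that $\mathrm{RT}(\gamma)$ contains an orbit in $\overline{\mathbb O(m)}$. Hence $\mathbb O\subset\overline{\mathbb O(m)}$. ∎

For Theorem 3 we use a theorem of Chua, which [SYZ] also uses in type $D$. We need only its case of the sign representation.

**(C)** [C, Theorems 11 and 14]. Let $P\subset G(F)$ be a standard parahoric subgroup, with pro-unipotent radical $P^+$. Let $\check{\mathbb O}$ correspond under Lusztig's bijection to the cell of the longest element of its Weyl group. Then $\mathrm{KL}_{\check G}(\check{\mathbb O})$ is the type of a generic element of $\operatorname{Lie}P^+$.

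*Proof of Theorem 3.* Let $\check{\mathbb O}$ correspond to the cell of $w_m$. The standard parahoric with Weyl group $W_m$ has Lie algebra conjugate to $\mathfrak p$. The set $\mathfrak p^+\cap\chi^{-1}(\Lambda^\circ)$ is open and contains $\kappa(\Lambda^\circ)$, so a generic element of $\mathfrak p^+$ has type $w_*$. By (C), $\mathrm{KL}_{\check G}(\check{\mathbb O})=w_*$.

Condition (2) depends only on the $W$-module $\mathfrak h\cong\mathfrak h^*$, so the same $w_*$ serves for $\check{\mathfrak g}$. By (Y1) and the proof of Theorem 2,
$$\check{\mathbb O}=\mathrm{RT}^{\check G}_{\min}(w_*)=\check{\mathbb O}(m).\qquad∎$$

## References

[C] A. Chua, *Kazhdan–Lusztig map and Langlands duality*, arXiv:2403.07080.

[CM] D. Collingwood and W. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.

[K] B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963).

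[KL] D. Kazhdan and G. Lusztig, *Fixed point varieties on affine flag manifolds*, Israel J. Math. 62 (1988).

[L] G. Lusztig, *From conjugacy classes in the Weyl group to unipotent classes, II*, Represent. Theory 16 (2012).

[S] T. A. Springer, *Regular elements of finite reflection groups*, Invent. Math. 25 (1974).

[SYZ] P. Shan, W. Yan and Q. Zhao, *Cyclotomic level maps and associated varieties of simple affine vertex algebras*, arXiv:2507.09254.

[SYZ2] P. Shan, W. Yan and Q. Zhao, *Affine vertex algebras and an affine analog of Barbasch–Vogan's construction*, arXiv:2608.00428.

[V] University of Georgia VIGRE Algebra Group, *Varieties of nilpotent elements for simple Lie algebras I: good primes*, J. Algebra 280 (2004).

[Y] Z. Yun, *Minimal reduction type and the Kazhdan–Lusztig map*, Indag. Math. 32 (2021). Numbering follows arXiv:2010.13642.
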